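# Lifetime, Survival Probability and Capture Sites of a Diffusing Lamb on Scale-Free Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ behavior of a random-walking lamb chased by $n$ random-walking lions on the tree-structured scale-free networks of Lee, Yook and Kim, for every degree exponent $\gamma>2$. The mean lifetime is of order $N\ln\ln N$ for $\gamma>3$, $N$ for $\gamma=3$, and $N/\ln^2N$ for $\gamma<3$, and we give an asymptotically exact formula in each case. The second-moment law $\langle T\rangle\sim N/\langle k^2\rangle$ thus fails in all three regimes. For $\gamma>3$ it fails on every tree with these degrees, and the trees above are asymptotically the fastest. We also obtain the survival probability uniformly in time, which shows that its long-living tail for $\gamma<3$ is logarithmic. The law $n(k)\sim k^2P(k)$ for the degree of the capture site gains a factor $\ln\ln k$ for $\gamma>3$. For $\gamma<3$, almost all captures occur at one node.

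## I. INTRODUCTION

Many diffusion-limited reactions are controlled by the first encounter of two random walkers. A basic model is the capture of a diffusing lamb by diffusing lions [1]. On a finite network, the same encounter problem governs coalescence and the consensus time of the voter model [2,3].

Lee, Yook and Kim [4] simulated this process on looped and tree-structured scale-free networks (LSFNs and TSFNs) with degree distribution $P(k)\sim k^{-\gamma}$. They reported a mean lifetime $\langle T\rangle\sim N$ for $\gamma>3$, and a long-living tail of the survival probability $S(N,t)$ on TSFNs with $\gamma<3$. A stationary argument gave $n(k)\sim k^2P(k)$ for the fraction of captures at degree $k$. They concluded that $\langle k^2\rangle$ controls the process on both kinds of network.

The quantitative form of this conclusion is the mean-field law, found for the voter model by Sood and Redner [5],
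$$\langle T\rangle\sim N/\langle k^2\rangle. \tag{1}$$
For two walkers, this order is now established on configuration models of minimum degree three. Fernley and Hirsch [6] review that result and prove the same order on hyperbolic random graphs.

Less is known for trees. The meeting time on a binary tree has order $N\ln N$ [7], and its dependence on the starting depth has been measured on Cayley trees [8]. Trees and looped networks are compared in Refs. [9,10]. Consensus times on subcritical scale-free graphs are known up to powers of $\ln N$ [11]. To our knowledge, no asymptotic law has been proved for capture on the trees of Ref. [4].

We prove such laws for the lifetime, the survival probability and the capture site. They are summarized below.

| | Eq. (1) | $\langle T\rangle$ on TSFNs | capture site |
|---|---|---|---|
| $\gamma>3$ | $N$ | $N\ln\ln N$ | $n(k)\sim k^2P(k)\ln\ln k$ |
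| $\gamma=3$ | $N/\ln N$ | $N$ | largest hub or a neighbor |
| $2<\gamma<3$ | $N^{2(\gamma-2)/(\gamma-1)}$ | $N/\ln^2N$ | largest hub |

Section II treats the lifetime and survival probability on TSFNs. Section III gives a sharp bound for all trees and a short comparison with LSFNs. Capture sites are studied in Sec. IV, and Sec. V concludes.

## II. CAPTURE PROCESS ON TSFNs

Throughout, put
$$L=\ln N,\qquad a=\frac1{\gamma-1},\qquad \beta=1-a=\frac{\gamma-2}{\gamma-1},\qquad t_*=N^{2\beta}.$$
Let $k_1\ge\dots\ge k_N\ge1$ have sum $2m$, where $m=N-1$. In the TSFN, node 1 is the root $o$ and its children are $2,\dots,k_1+1$. The next $k_2-1$ labels are the children of node 2, and so on. We assume that, for constants $b,D>0$ and all $i$,
$$k_i\ge D^{-1}(N/i)^a,\qquad |k_i-b(N/i)^a|\le D\,[1+(N/i)^a\,i^{-1/3}]. \tag{2}$$
Lemma 1 shows that this covers the random degrees of Ref. [4].

The lamb $X$ and the $n$ lions jump independently at rate one, each to a uniformly chosen neighbor. This is the random update rule of Ref. [4] with Poisson update times, which changes neither the mean lifetime nor the capture site. The starting nodes are independent, and are either all uniform or all drawn from the stationary law $\pi_v=k_v/2m$. The uniform law is at most $2\pi$.

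The lifetime $T$ is the first time the lamb shares a node with a lion, and $S(N,t)=\mathbb P(T>t)$. Probabilities refer to walks on a fixed tree, and $n$ is fixed unless stated otherwise. Constants $c,C$ depend only on $\gamma,n,b,D$. We write $\asymp$ for equality up to such constants, and $\simeq$ when a ratio tends to one.

Let $|v|$ be the depth of $v$, $h$ the largest depth, and $x\wedge y$ the deepest common ancestor of $x$ and $y$. The subtree $B_v$ rooted at $v$ has $s_v$ nodes. A *branch* is the subtree of a child of $o$. Let $q(t)$ be the fraction of nodes that lie in branches with more than $t$ nodes.

**Theorem 1.** *For $\gamma\ge3$, $S(N,t)=e^{-t/\langle T\rangle}+o(1)$ uniformly in $t$, and*
$$\langle T\rangle\simeq\frac{N\ln\ln N}{n\ln(1/\beta)}\quad(\gamma>3),\qquad \langle T\rangle\simeq\frac{N}{n\,(1+k_1^2/2N)}\asymp N\quad(\gamma=3). \tag{3}$$
*For $2<\gamma<3$,*
$$\langle T\rangle\simeq(1+\delta_{n,1})\,\frac2N\sum_{i=2}^{k_1+1}s_i^2\asymp\frac N{\ln^2N}, \tag{4}$$
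*and, uniformly in $t\ge0$, with $q=q(t)$,*
$$S(N,t)=q+(1-q)\left[q+(1-q)e^{-\lambda t}\right]^n+o(1),\qquad \lambda=\frac{k_1^2}{2N^2[1-q(t_*)]^2}. \tag{5}$$
*Here $\lambda\asymp1/t_*$, and $q(t)\asymp\ln(N/t)/\ln N$ for $N^\beta\le t\le N/L^2$.*

For $\gamma<3$, only part of the decay takes place on the mean-field scale $t_*$. At $t=N^x$ with $2\beta<x<1$, the survival probability is still of order $1-x$. Lions beyond the second do not reduce $\langle T\rangle$ to leading order.

We use the following standard facts about finite irreducible reversible chains [2, Chs. 2, 3]. Write $\tau_A$ for the hitting time of $A$ and $t_{\rm rel}$ for the inverse spectral gap. The return probability $\mathbb P_z(X_t=z)$ is nonincreasing, and
$$\mathbb E_x\tau_z=\frac1{\pi_z}\int_0^\infty[\mathbb P_z(X_t=z)-\mathbb P_x(X_t=z)]\,dt. \tag{6}$$
Eigenvalue interlacing gives $t_{\rm rel}\le\max_x\mathbb E_x\tau_z$ for each $z$. A product of independent copies has the same $t_{\rm rel}$. The Aldous–Brown inequality [2, Prop. 3.23] states that
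$$\left|\mathbb P_\pi(\tau_A>t)-e^{-t/\mathbb E_\pi\tau_A}\right|\le t_{\rm rel}/\mathbb E_\pi\tau_A. \tag{7}$$
Finally, let $\mathcal E(f)$ be the sum over edges of the one-way stationary flux times the squared increment of $f$. If $f=0$ on $A$, then
$$\mathbb E_\pi\tau_A\ge\pi(f)^2/\mathcal E(f). \tag{8}$$

We begin with the structure of the tree. In Ref. [4], independent degrees $\xi_v$ with law proportional to $k^{-\gamma}$ are adjusted until their sum is $2m$. Each adjustment raises or lowers a uniformly chosen degree by one, never below one.

**Lemma 1.** *There is $b$ such that, for each $\varepsilon>0$ and some $D=D(\varepsilon)$, these degrees satisfy (2) with probability at least $1-\varepsilon$ for large $N$.*

*Proof.* Choose the nodes to adjust by independent rate-one clocks, and let $\zeta_v$ count the rings at $v$ up to time $K$. Fix $K$ so that $\mathbb E\max(1,\xi-\zeta)<2<\mathbb E(\xi+\zeta)$. By the law of large numbers, the adjustment ends before time $K$ with probability $1-o(1)$. The final degree of $v$ then lies between $\max(1,\xi_v-\zeta_v)$ and $\xi_v+\zeta_v$.

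Both bounding sequences are i.i.d. with tail $(b/k)^{\gamma-1}[1+O(1/k)]$, for the same $b$. Each can therefore be written as $bU_v^{-a}+O(1)$ with $U_v$ uniform on $(0,1)$. The uniform order statistics have the law of $\Gamma_i/\Gamma_{N+1}$, where $\Gamma_i$ are partial sums of unit exponentials. Almost surely $\inf_i\Gamma_i/i>0$ and $\sup_i i^{1/3}|\Gamma_i/i-1|<\infty$, which gives (2). ∎

The doubly logarithmic height in the next lemma goes back to Cohen and Havlin [12]. We also need the finer estimate (ii). Put $y_v=\ln(2N/v)$.

**Lemma 2.**

*(i) $h=\ln L/\ln(1/\beta)+O(1)$, and $y_v\asymp\beta^{-(h-|v|)}$.*

*(ii) $s_v\asymp N/(v\,y_v)$ for $v\ge2$.*

*(iii) If $z$ is the parent of $v$, then $\mathbb E_v\tau_z=2s_v-1$ and $\max_{x\in B_v}\mathbb E_x\tau_z\le Cs_v$.*

*Proof.* Let $F(i)=2+\sum_{j\le i}(k_j-1)$, interpolated linearly on $[1,N]$. This function is nondecreasing and concave, with $F(1)>1$ and $F(N)=N$. The children of $i\ge2$ are $F(i-1)+1,\dots,F(i)$. The iterate $F^j(1)$ counts the nodes of depth at most $j$.

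By (2) and $F(i)\ge\max\{i,i(k_i-1)\}$, we have $F(x)\asymp N^ax^\beta$. Iteration gives, uniformly in $j$ and $x$,
$$\ln[N/F^j(x)]=\beta^j\ln(N/x)+O(1). \tag{9}$$
Fix a small $c_0>0$. On $[1,c_0N]$ we have $F'\ge4$ and $F(x)\ge4x$. On this interval $xF'(x)/F(x)\asymp1$, and summing (2) gives, for some $\delta>0$,
$$xF'(x)/F(x)=\beta\left[1+O\big((x/N)^a+x^{-\delta}\big)\right]. \tag{10}$$

The tree has $2+\sum_i(k_i-2)_+\ge cN$ leaves. The concave function $F(x)-x$ equals this number at the last non-leaf label, and $F=N$ from there on. Hence $O(1)$ iterations carry any $x\ge c_0N$ to $N$. With (9), this gives $\beta^hL\asymp1$. Since $F^{|v|-1}(1)<v\le F^{|v|}(1)$ for $v\ge2$, statement (i) follows.

Counting descendants by generation gives
$$s_v=\int_{v-1}^v\sum_{j\ge0}(F^j)'(x)\,dx.$$
For $x>c_0N$ the sum is of order one. Otherwise put $x_j=F^j(x)$, and let $J$ be the first index with $x_J>c_0N$. The terms grow at least fourfold up to $J$. Only $O(1)$ later terms are nonzero, each at most $C$ times its predecessor. The sum is thus comparable to
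$$(F^J)'(x)=\frac{x_J}{x}\prod_{j<J}\frac{x_jF'(x_j)}{F(x_j)}\asymp\frac Nx\,\beta^J\asymp\frac N{x\ln(N/x)}.$$
The errors in (10) are summable because the $x_j$ grow geometrically, and the last step uses (9). This proves (ii).

The identity in (iii) is the standard edge-crossing formula on a tree [2, Ch. 5]. Along a descending path from $v$, labels at least double until they pass $c_0N$, after which $O(1)$ steps remain. Summing the crossing times with (ii) gives the bound. ∎

In particular, $k_1\asymp N^a$, and each child $i$ of the root has $s_i\asymp N/(iL)$ and $k_i\ge cN^{a\beta}$. Put $\theta=N^{\beta(1+a/2)}$. Harmonic sums give the estimate of $q(t)$ in Theorem 1 and, for $K\ge1$,
$$\#\{\text{branches larger than }t\}\le\frac{CN}{tL},\qquad q(t/K)-q(t)\le\frac{C\ln 2K}{L},\qquad 1-q(\theta)\ge c. \tag{11}$$

We next study walks near a hub. A *cell* with top $z$ consists of $z$ and the subtrees $B_v$ of at least $k_z/2$ of its children. Let $W$ be the sum of its degrees, and $\kappa$ the least degree of these children. The *confined walk* rejects jumps that leave the cell. Its stationary law is $k_v/W$, again denoted by $\pi$. For this walk put
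$$p_t=\mathbb P_z(X_t=z),\qquad \rho_t=\frac{p_t}{\pi_z},\qquad r=\max_x\mathbb E_x\tau_z,\qquad g(t)=\frac{k_z}{\sum_v\min(t,s_v)},$$
where $v$ runs over the children in the cell. Then $t_{\rm rel}\le r\le C\max_vs_v$. By (6), $\int_0^\infty(\rho_t-1)\,dt=\mathbb E_\pi\tau_z\le r$.

**Lemma 3.** *For two independent confined walks:*

*(i) $p_t\le t^{-1}\int_0^tp_u\,du\le Cg(t)$.*

*(ii) If they do not start in the same child subtree, they share one before time $t$ with probability at most $2(t+r)/W$. The same bound holds for an attempted jump from $z$ to its parent.*

*(iii) If they do not both start at $z$, then for $t\ge u\ge1$,*
$$\mathbb P(\tau_{(z,z)}\le t)\le C\,[\,u\,g(u)/\kappa+t\,g(u)^2\,].$$

*Proof.* (i) The integral is the mean number of clock rings at $z$ up to time $t$. Each ring starts an independent excursion, of length zero if the jump is rejected. By Lemma 2(iii), an excursion into $B_v$ has mean $2s_v-1$ and second moment at most $Cs_v^2$. By the Paley–Zygmund inequality, it exceeds $s_v/2$ with probability at least $c$. An excursion truncated at $t$ therefore has mean length at least $c/g(t)$. The truncated excursions begun by time $t$ have total length at most $2t$, so Wald's identity gives the bound.

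(ii) Each walk spends mean time at most $\pi_z(t+r)$ at $z$. While there, it makes the jump in question at rate at most $1/k_z$.

(iii) Call the walks $X,Y$, with $Y_0\ne z$. The walk $Y$ enters $z$ at rate at most $1/\kappa$ and leaves at rate at least $1/2$. Hence $\mathbb P(Y_s=z)\le2/\kappa$ for all $s$.

The function $\mathbb P(X_s=z)$ is the convolution of $p$ with the law of $\tau_z$. Splitting $p$ at time $u$ writes it as a part with integral at most $Cug(u)$ plus a part bounded by $Cg(u)$. Consequently
$$\int_0^{t+1}\mathbb P(X_s=Y_s=z)\,ds\le\frac{Cug(u)}\kappa+Cg(u)\int_0^{t+1}p_s\,ds\le C\left[\frac{ug(u)}\kappa+tg(u)^2\right].$$
A pair that reaches $(z,z)$ stays for unit time with probability at least $e^{-2}$, which proves (iii). ∎

For $s\ge\theta$, the tree *pruned at $s$* is the cell formed by $o$ and all branches of size at most $s$. By (11), it has $W\asymp N$, loses $o(k_1)$ branches, and satisfies $g(\theta)\le CN^{-\beta}$. Let $A$ be the set of pairs that lie in one branch or are both at $o$. Lemma 3 with $u=\theta$ gives, uniformly over starting pairs outside $A$,
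$$\mathbb P(\tau_A\le t)\le o(1)+Ct/\min(N,t_*). \tag{12}$$

The next lemma reduces $n$ lions to one. The argument adapts the standard treatment of rare meetings; see Ref. [3]. Let $T_j$ be the first meeting time with lion $j$.

**Lemma 4.** *In a pruned tree, let $M=\mathbb E_\pi T_1$, and suppose $rL^{1/5}\le w=o(\min(N,t_*))$. Then $\mathbb P_\pi(T_1\le t)\simeq w/M$ whenever $t\simeq w$.*

*For any initial law with bounded density relative to stationarity, $nT/M$ converges in law to a unit exponential, and $\langle T\rangle\simeq M/n$. If also $M\le wL$, then, uniformly over node sets $U$,*
$$\mathbb P(X_T\in U)=\mathbb P_\pi(X_{T_1}\in U\mid T_1\le w)+o(1). \tag{13}$$

*Proof.* Every branch has stationary mass $O(1/L)$. By (12), $\varepsilon:=\max_x\mathbb P_{x,\pi}(T_1\le w)\to0$.

First take a stationary start. Since $\mathbb P(T\le w)\le n\varepsilon$, we have $\mathbb ET\gg r$. Equation (7) then forces $w/\mathbb ET\to0$, and gives $\mathbb P(T\le t)\simeq w/\mathbb ET$ for $t\simeq w$.

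At time $T_i$, any other lion $j$ is stationary and independent of the lamb and lion $i$. Hence $\mathbb P(T_i\le T_j\le w)\le\varepsilon\,\mathbb P(T_1\le w)$. By inclusion–exclusion,
$$\mathbb P(T\le w,\,X_T\in U)=n\,\mathbb P(T_1\le w,\,X_{T_1}\in U)+o(w/M). \tag{14}$$
Taking $U$ to be all nodes gives $\mathbb ET\simeq M/n$, and (7) gives the exponential limit. The means converge, so $nT/M$ is uniformly integrable.

Let $Z_t$ be the configuration of all walkers, continued after capture, and let $f(Z)=\mathbb P_Z(X_T\in U)$. Stationarity and the Markov property at time $w$ give
$$\mathbb P(T\le w,\,X_T\in U)=\mathbb E[f(Z_w);\,T\le w].$$
Replacing the last event by $\{T\le w-\sqrt{rw}\}$ costs $o(w/M)$. The covariance of this event with $f(Z_w)$ is at most $e^{-\sqrt{w/r}}=o(1/L)$ in absolute value. When $M\le wL$, the right side is therefore $\mathbb P(T\le w)\,\mathbb P(X_T\in U)+o(w/M)$. With (14), this proves (13).

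For a start with bounded density, $\mathbb P(T\le w)=o(1)$, and $Z_w$ is within $o(1)$ of stationarity in total variation. The limit laws are thus unchanged. The density bound also preserves uniform integrability. ∎

**Proof of Theorem 1 for $\gamma>3$.** First take one lion $Y$. Put $\varphi(x)=\mathbb E_x\tau_o\le CN/L$ and $J_t=|X_t\wedge Y_t|$.

Before capture, $J_t$ can change only when a walker jumps from the common ancestor $z$. It then increases by one at rate $1/k_z$. Unless $z=o$, it decreases by one at the same rate. The generator of one walk maps $\varphi$ to $-1+\mathbf 1_o/\pi_o$. It follows that
$$2mJ_t-\varphi(X_t)-\varphi(Y_t)-2t \tag{15}$$
is a martingale up to $T$. This is a tree form of the hitting-time potential of Ref. [13]. To use it, we show that captures occur near the bottom of the tree.

A *sojourn at $z$* is a maximal time interval before $T$ on which $X_t\wedge Y_t=z$. From any starting pair, its mean length is at most $Cs_z$. This follows from Lemma 2(iii) if $z\ne o$, and from (15) if $z=o$.

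A sojourn can end in capture only when the walkers occupy $z$ and a child $v$. Capture then occurs at $v$ at rate $1/k_z$, and at $z$ at rate $1/k_v\ge1/k_z$. So the probability that the sojourn ends in capture is at most twice the probability that it ends at $(z,z)$.

The children of $z$ have labels at most $F(z)\le CN(z/N)^\beta$. Their least subtree size $\sigma$ and least degree $\kappa$ therefore satisfy
$$\sigma\ge c(N/z)^\beta/y_z,\qquad \kappa\ge c(N/z)^{a\beta}.$$
Apply Lemma 3(iii) to $B_z$ with $u=\sigma$ and $t=\sigma\sqrt{s_z}$, and Markov's inequality to the sojourn length. The sojourn ends in capture with probability at most
$$C\left(\frac{s_z}t+\frac1\kappa+\frac t{\sigma^2}\right)\le C\left(\frac1\kappa+\frac{\sqrt{s_z}}\sigma\right)\le Ce^{-cy_z}.$$
The last step uses $s_z\le CN/z$ and $\beta>1/2$.

The process $(J_t-d)_+$, minus the number of jumps $d\to d+1$, is a martingale up to $T$. The mean number of these jumps is thus at most $h-d$. By equality of rates, the same bound holds for jumps $d\to d-1$. There are therefore on average at most $1+2(h-d)$ sojourns at depth $d$. By Lemma 2(i),
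$$\mathbb E_{x,y}[h-|X_T|]\le C\sum_{j\ge1}j(1+2j)\,e^{-c\beta^{-j}}=O(1)\qquad(x\ne y).$$
Optional stopping in (15) now gives, uniformly over $x\ne y$,
$$\mathbb E_{x,y}T=N\,[\,h-|x\wedge y|+O(1)\,]. \tag{16}$$

Under stationarity, $\mathbb P(X_0=Y_0)=O(1/N)$ and $\mathbb EJ_0=\sum_{v\ge2}\pi(B_v)^2=O(L^{-2})$. Hence $M=N[h+O(1)]$. Lemma 4, applied to the whole tree with $w=N/\sqrt L$, completes this case. ∎

**The meeting rate for $\gamma\le3$, and the case $\gamma=3$.** Prune the tree at $s_*=t_*/\sqrt L$, and put $w=t_*/L^{1/4}$. For $\gamma=3$ and large $N$, nothing is removed. We claim that
$$M\simeq1/\Lambda,\qquad \Lambda=2/W+2(k_1/W)^2\asymp1/t_*. \tag{17}$$
We compare an entrance rate with an escape probability, as is done for the diagonal in Refs. [6,14], but use the larger set $A$.

A stationary pair enters $A$ through branch $i$ at rate $2\pi(B_i)/W$. It enters through $(o,o)$ at rate $\simeq2(k_1/W)^2$. The total rate is $\simeq\Lambda$. By time reversal, the density of $\tau_A$ at $t>0$ equals this total rate times the probability of avoiding $A$ for time $t$ after a stationary exit. By (12),
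$$\mathbb P_\pi(0<\tau_A\le w)\simeq\Lambda w.$$
The stationary mass of $A$ is $O(s_*/N+1/t_*)=o(\Lambda w)$. Thus $\mathbb P_\pi(T_1\le w)\le[1+o(1)]\Lambda w$.

For $\gamma<3$, entrances through branches have total rate $o(\Lambda)$, and all other entrances are meetings. Lemma 4 then gives (17).

For $\gamma=3$, consider a stationary entrance through branch $i$. One walker is at $i$, and the other is stationary in the cell $B_i$. Lemma 2 gives $k_i^2\asymp s_iL$. The children of $i$ have labels $\asymp ik_i$ and subtree sizes $\asymp s_i/k_i$, so this cell has $r\le Cs_i/k_i$. By (6), the mean time for the confined pair to reach $(i,i)$ is
$$\int_0^\infty\rho_t(\rho_t-1)\,dt\le C(s_i/k_i)^2\le Cs_i/L.$$
Use Markov's inequality and Lemma 3(ii) at time $s_i/\sqrt L\le s_*$. With probability $1-o(1)$, uniformly in $i$, the next meeting occurs within this time and takes place at $i$.

The mean number of entrances in $[0,w]$ for which this fails is $o(\Lambda w)$. Hence $\mathbb P_\pi(T_1\le w+s_*)\ge[1-o(1)]\Lambda w$, and Lemma 4 gives (17). Since $W=2m$ here, Lemma 4 also proves Theorem 1 for $\gamma=3$. ∎

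**Proof of Eq. (5).** Let $\gamma<3$. By (11), $\Lambda\simeq\lambda$. In every pruned tree, Lemma 3(i) gives $p_u\le\min(1,C/u)+CL/N^\beta$, and also $p_u\le CN^{-\beta}$ for $u\ge\theta$. Since $\theta L^2=o(t_*)$,
$$\int_0^\theta\rho_u^2\,du\le Ct_*,\qquad \rho_u\le C\quad(u\ge\theta). \tag{18}$$
In the tree pruned at $s$, Eq. (6) therefore gives
$$\mathbb E_\pi\tau_{(o,o)}=\int_0^\infty(\rho_u^2-1)\,du\le C(t_*+s). \tag{19}$$

Call the branches larger than $s$ *traps*, by analogy with Bouchaud's model [15]. A stationary walk crosses each edge at rate $1/m$. By (11), with probability $1-O(t/(sL))$ no walker enters or leaves a trap before time $t$. Each walker starts in a trap with probability $q(s)+o(1)$. With probability $1-o(1)$, no two start in the same branch. On these events, only walkers outside the traps can meet, and they move as confined walks.

By passing to subsequences, it suffices to treat two cases.

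If $t/t_*$ is bounded, take $s=s_*$. When the lamb and $j$ lions start outside the traps, Lemma 4 and (17) give survival probability $e^{-j\lambda t}+o(1)$. Averaging over the binomial variable $j$ gives (5) with $q(s_*)$ in place of $q(t)$. If $t\ge s_*$, these differ by $o(1)$ by (11). If $t<s_*$, both expressions equal $1+o(1)$.

If $t/t_*\to\infty$, take $s=t/K$ with $K=\min(\sqrt L,\,t/t_*)$. The bound (19) is $o(t)$. So a lamb and a lion that start outside the traps meet by time $t$ with probability $1-o(1)$. Since $q(s)=q(t)+o(1)$, we obtain $S=q+(1-q)q^n+o(1)$, which is (5). ∎

**Proof of Eq. (4).** We now work on the whole tree. The stationary mean of $\varphi$ is $H=(2m)^{-1}\sum_{v\ge2}(2s_v-1)^2$. Its uniform mean is $N^{-1}\sum_{v\ge2}s_v(2s_v-1)$. By Lemma 2, both are asymptotic to $(2/N)\sum_{i=2}^{k_1+1}s_i^2\asymp N/L^2$.

Let $R_0$ and $R_1,\dots,R_n$ be the times at which the lamb and the lions first reach $o$. Put
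$$R=\max\Big(R_0,\ \min_{j\ge1}R_j\Big),\qquad t_1=N/L^3.$$
By Lemma 2(iii), $\mathbb P(R_0>t_1)\le Cq(t_1/L)+C/L=o(1)$. Independence gives
$$\mathbb E\min(R_0,R_1)\le t_1+\mathbb P(R_0>t_1)\,\mathbb ER_1=o(H).$$
Hence $\mathbb ER\simeq(1+\delta_{n,1})H$. It remains to show that $\langle T\rangle=\mathbb ER+o(H)$.

If $T<R$, some walker visits the initial branch of another walker $i$ before time $R_i$. By independence and the edge-crossing rate, this has probability at most
$$C\sum_{v=2}^{k_1+1}\pi(B_v)^2+CH/N=O(L^{-2}).$$
From any configuration, the mean remaining time to $R$ is at most $2\max\varphi\le CN/L$. Thus $\langle T\rangle\ge\mathbb ER-CN/L^3$.

For the upper bound put $e_u=\rho_u-1$ and $\eta=\int_0^\infty e_u^2\,du$. Dynkin's formula gives
$$\mathbb E_o\varphi(X_t)=\int_0^te_u\,du\le\sqrt{\eta t}. \tag{20}$$
By Lemma 3(i), a walk from $o$ enters a given branch before $t_1$ with probability at most $Ct_1/N$. Treating branches larger than $t_1/L$ separately, we get
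$$t_1e_{t_1}\le\mathbb E_o\varphi(X_{t_1})\le Ct_1/L+Ct_1\,q(t_1/L)=o(t_1).$$
Together with (18), this gives $\eta\le Ct_*+Ct_1+e_{t_1}H=o(H)$.

Since $\rho\ge1$, we have $\mathbb P_y(X_u=o)/\pi_o\ge\mathbb P_y(\tau_o\le u)$. Equation (6) and the Cauchy–Schwarz inequality yield
$$\mathbb E_{o,y}\tau_{(o,o)}\le\varphi(y)+\int_0^\infty e_u\,[e_u+\mathbb P_y(\tau_o>u)]\,du\le2\varphi(y)+2\eta. \tag{21}$$

At time $R$, consider the lamb and the first lion to have reached $o$. One of them is at $o$. The other has already visited $o$ and is at some node $V$. Write $X^i$ for walker $i$. Conditioning on $R_j$ and using (20),
$$\mathbb E\varphi(V)\le\sum_{i\ne j}\mathbb E\big[\varphi(X^i_{R_j});\,R_i\le R_j\big]\le C\sqrt{\eta H}=o(H).$$
Equation (21) now gives $\langle T\rangle\le\mathbb ER+o(H)$. This completes the proof of Theorem 1. ∎

## III. CAPTURE PROCESS ON OTHER TREES AND ON LSFNs

For $\gamma>3$, no rewiring of the tree can remove the factor $\ln\ln N$. In this section the start is stationary.

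**Theorem 2.** *Let $\gamma>3$. On every tree whose degrees satisfy (2),*
$$\langle T\rangle\ge\frac Nn\left[\frac{\ln\ln N}{\ln(1/\beta)}-C\right].$$
*The TSFN attains this bound to leading order, and within $O(N)$ when $n=1$.*

*Proof.* The last sentence was proved in Sec. II. Keep $h$ and $F$ from the TSFN with the same degrees. Root the given tree at a centroid, so that every branch has mass at most $1/2$. The set $\mathcal K=\{v:\pi(B_v)>1/h\}$ is a rooted subtree with at most $h$ leaves.

Suppose first that $|\mathcal K|>\sqrt N$. Then some $v\in\mathcal K$ has depth $\ell\ge\sqrt N/h-1$. For a lamb at $x_0$ and lions at $x_1,\dots,x_n$, take
$$f=\Big(|x_0\wedge v|-\max_{j\ge1}|x_j\wedge v|\Big)_+.$$
This function vanishes at capture. It has $\pi(f)\ge2^{-n}\ell/h$ and $\mathcal E(f)\le(n+1)\ell/2m$. By (8), $\langle T\rangle\ge cN\ell/h^2\gg Nh$.

Suppose now that $|\mathcal K|\le\sqrt N$, and let $d(v)$ be the distance from $v$ to $\mathcal K$. A connected set of $i$ nodes, together with its neighbors, has $2+\sum_v(k_v-1)\le F(i)$ nodes, where the sum runs over the set. By (9),
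$$\#\{v:d(v)\le j\}\le F^j(\sqrt N)\le CN\exp(-c\beta^{j-h}).$$
Any $i$ squared degrees sum to at most $CN(i/N)^{1-2a}$, and $a<1/2$. Therefore
$$\sum_v\pi_v^2\,(h+1-d(v))_+^2\le C/N. \tag{22}$$

Set $f(x,y)=(h-d(x\wedge y))_+$ for $x\ne y$, and $f(x,x)=0$. Off the diagonal, $f$ changes only when one walker crosses the edge above a node $v$ with $1\le d(v)\le h$ while the other is in $B_v$. These moves contribute at most $\pi(B_v)/m$ to $\mathcal E(f)$. Subtrees with the same $d(v)\ge1$ are disjoint, so the total is at most $h/m$. Moves that touch the diagonal contribute $O(1/N)$ by (22). Hence $\mathcal E(f)\le(h+C)/N$.

The function $\tilde f=\min_{j\ge1}f(x_0,x_j)$ vanishes at capture and has $\mathcal E(\tilde f)\le n\mathcal E(f)$. It equals $h$ unless a lion shares with the lamb either a node or a subtree $B_v$ with $d(v)=1$. That event has probability at most $n(1/h+C/N)$. So $\pi(\tilde f)\ge h-C$, and (8) finishes the proof. ∎

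For comparison we record an elementary bound that holds on any connected network and for every $n$. Let $\Pi=\sum_v\pi_v[1-(1-\pi_v)^n]$ be the stationary mass of the capture set. Then
$$\frac{(1-\Pi)^2}{2\Pi}\le\langle T\rangle\le t_{\rm rel}\,\frac{1-\Pi}\Pi. \tag{23}$$
The lower bound is (8) for the indicator of the complement, since the capture set is left at rate at most 2. For the upper bound, $f(Z)=\mathbb E_ZT$ vanishes on that set and satisfies $\mathcal E(f)=\pi(f)$. The Cauchy–Schwarz and Poincaré inequalities give $\Pi\,\pi(f)^2/(1-\Pi)\le\operatorname{Var}f\le t_{\rm rel}\,\pi(f)$.

Consider an LSFN with $k_i\asymp(N/i)^a$ and $t_{\rm rel}=O(1)$. Configuration models of minimum degree three have bounded $t_{\rm rel}$ with high probability [16]. For fixed $n$, Eq. (23) recovers the known order (1). For $\gamma<3$ and any $n=o(N)$, evaluating $\Pi\asymp\sum_v\pi_v\min(1,n\pi_v)$ gives
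$$\langle T\rangle\asymp\max\{t_*/n,\ (N/n)^{\gamma-2}\},$$
with constants independent of $n$. Even on these networks, $\langle k^2\rangle$ ceases to determine the lifetime when $n\gg N/k_1$, because the hubs are then saturated with lions.

## IV. RELATION BETWEEN DEGREES AND CAPTURE SITES

We return to TSFNs. Let $\nu(v)=\mathbb P(X_T=v)$ and $n(k)=\sum_{v:k_v=k}\nu(v)$. Let $P(k)$ be the fraction of nodes of degree $k$. The weight $k^2P(k)$ counts all encounters of stationary walkers, whereas $n(k)$ counts only the first.

**Theorem 3.**

*(a) For $\gamma>3$, one lion and a stationary start, uniformly in $k$,*
$$n(k)=\tfrac12\,k^2P(k)\left[\frac{\ln\ln(3k)}{\ln(1/\beta)}+O(1)\right]. \tag{24}$$
*For any fixed $n$ and either start, $\nu$ differs from this one-lion law by $o(1)$ in total variation.*

*(b) For $\gamma=3$, up to $o(1)$ in total variation, $\nu$ is supported on $o$ and its children $i$, with*
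$$\nu(o)=\frac{k_1^2}{2N+k_1^2},\qquad \nu(i)=\frac{2s_i}{2N+k_1^2}.$$

*(c) For $2<\gamma<3$, $\nu(o)=1-O(1/\ln N)$.*

*Proof.* (a) By reversibility, the mean time spent at $(x,y)$ before capture is $\pi_x\pi_y\,\mathbb E_{x,y}T$. Multiply by the jump rates into $(v,v)$ and add the probability of starting there. This gives
$$\nu(v)=\pi_v^2\Big[1+\frac2{k_v}\sum_{u\sim v}\mathbb E_{v,u}T\Big]=\frac{k_v^2}{2N}\,[\,h-|v|+O(1)\,],$$
where the second equality is (16). By (2), $\ln(3k_v)\asymp y_v$, so Lemma 2(i) gives (24). The statement for general $n$ follows from (13).

(b) In the proof of (17), each entrance into $A$ led to a meeting at $o$ or at the top $i$ of the branch entered, apart from entrances of total rate $o(\Lambda)$. Hence, uniformly in $U$,
$$\mathbb P_\pi(T_1\le w,\,X_{T_1}\in U)\le w\Big[2\pi_o^2\,\mathbf 1_{o\in U}+\frac1m\sum_{i\in U,\ |i|=1}\pi(B_i)\Big]+o(\Lambda w).$$
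Divide by $\mathbb P_\pi(T_1\le w)\simeq\Lambda w$ and use (13). The same bound for the complement of $U$ supplies the matching lower bound.

(c) By (4) and Markov's inequality, $\mathbb P(T>N/L)=O(1/L)$. A capture away from $o$ requires the lamb and a lion to share a branch. They do so initially with probability $O(L^{-2})$. By Lemma 3(ii), they do so before time $N/L$ with probability $O(1/L)$. ∎

Part (a) confirms the power of $k$ proposed in Ref. [4] for $\gamma>3$ and identifies its correction. For $\gamma\le3$, the proposed law gives the root the share $k_1^2/\sum_ik_i^2$. This is $O(1/\ln N)$ at $\gamma=3$ and is bounded away from one for $\gamma<3$. Both predictions disagree with Theorem 3.

## V. SUMMARY AND DISCUSSION

We have obtained the mean lifetime, survival probability and capture site on TSFNs for every $\gamma>2$. Three different mechanisms appear. For $\gamma>3$, the common ancestor of the walkers must diffuse through order $\ln\ln N$ levels before they meet. At $\gamma=3$, meetings at the root compete with meetings at its children. For $\gamma<3$, the branch sizes $s_i\asymp N/(i\ln N)$ spread the nodes over logarithmically many time scales. The long-living tail comes from walkers that start in large branches, and the few largest branches determine the mean lifetime.

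Reference [4] fitted $\langle T\rangle\sim N^\alpha$ over $10^3\le N\le10^6$. It found $\alpha\approx1.1$, $1.0$ and $0.7$ for $\gamma=4.3$, $3$ and $2.4$, and noted that the last fit fails at large $N$. Over that range, the logarithmic slopes of $N\ln\ln N$, $N$ and $N/\ln^2N$ are about $1.03$–$1.07$, $1$ and $0.71$–$0.86$. The fitted powers are therefore compatible with logarithmic corrections to linear growth. This comparison is only indicative, because our results are asymptotic.

The tree theorems concern a fixed number of lions, random updates, and individual trees satisfying (2). We have not treated a growing number of lions on trees. Nor does (23) give a sharp order for the static-model LSFNs of Ref. [4], which contain nodes of degree one and two.
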